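# The exact range of Michael's selection theorem for countable domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Gruenhage and Shen extended Michael's selection theorem for countable domains from first countable ranges to $W$-spaces. We characterize, in ZFC, all ranges for which the theorem holds, both for closed and for arbitrary values. This answers their first question. We also show that their second question is independent of ZFC, and that the "strong" form of their third has a negative answer: consistently, the selection theorem for a convergent sequence implies it for all countable regular domains.

## 1. Introduction

All spaces are $T_1$ and all neighbourhoods are open. A map $\varphi$ from $Y$ to the nonempty subsets of $X$ is *lower semicontinuous* (l.s.c.) if $\varphi^{-1}(U)=\{y:\varphi(y)\cap U\ne\emptyset\}$ is open for every open $U\subseteq X$.

Following [FGS], $X$ is *strongly $Y$-selective* if every such map has a continuous selection, and *$Y$-selective* if every such map with closed values has one. *(Strongly) $L$-selective* means (strongly) $(\omega+1)$-selective. *(Strongly) $C$-selective* means (strongly) $Y$-selective for all countable regular $Y$. A space is *CFC* if all its countable subspaces are first countable.

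### Previous results

Michael [M] proved that **every first countable space is strongly $C$-selective**. Feng, Gruenhage and Shen [FGS] extended this to $W$-spaces, showed that this condition is not necessary, and proved that GO-spaces are $C$-selective. They asked:

- **Question 7.1.** Is there a Fréchet $C$-selective space that is not strongly $C$-selective?
- **Question 7.2.** Is there a $\mathbb Q$-selective space that is not $C$-selective?
- **Question 7.3.** Is there in ZFC a (strongly) $L$-selective space that is not $\mathbb Q$-selective, or not $C$-selective?

They gave an example for Question 7.3 under $\mathfrak p=\mathfrak c$. Chen-Mertens and Szeptycki [CS] gave examples under $\mathfrak d=\omega_1$ and under CH. They also answered the fourth and last question of [FGS], by constructing in ZFC a Fréchet CFC space that is not $L$-selective. I know of no further progress on Questions 7.1–7.3, and of no characterization of either class of $C$-selective spaces.

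### New results

**Definition.** Let $\mathcal A$ be a family of subsets of $X$, and let $p\in X$. An *$\mathcal A$-base at $p$* is a set of pairs $(V,S)$, where $V$ is a neighbourhood of $p$ and $S\subseteq X$, such that:

1. for each pair, every member of $\mathcal A$ that meets $V$ also meets $S$;
2. every neighbourhood of $p$ contains $S$ for some pair $(V,S)$.

An ordinary local base gives an $\mathcal A$-base for every $\mathcal A$, by taking $S=V$.

**Theorem A.** *The following are equivalent:*

- (a) *$X$ is $C$-selective.*
- (b) *$X$ is $Y$-selective for every countable $Y$ with exactly one non-isolated point.*
- (c) *For every countable family $\mathcal A$ of closed sets, each point has a countable $\mathcal A$-base.*

*These conditions imply that $X$ is CFC. The following are also equivalent:*

- (a′) *$X$ is strongly $C$-selective.*
- (b′) *$X$ is $C$-selective and countably tight.*
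- (c′) *For every countable family $\mathcal A$ of subsets, each point has a countable $\mathcal A$-base.*

Thus Question 7.1 has a negative answer in ZFC. By contrast, the analogue of (b′)⇒(a′) for $L$-selectivity fails under CH [FGS]. Theorem A also shows that the product of any strongly $C$-selective space with a $W$-space is strongly $C$-selective (Corollary 3.1).

A space is $\alpha_1$ if, given countably many sequences converging to a point, one sequence converging to that point contains all but finitely many terms of each. Let **DS** be the statement that every countable Fréchet $\alpha_1$-space is first countable. Dow and Steprāns [DS] proved that DS is consistent with ZFC. In their model $\mathfrak c=\aleph_2$.

**Theorem B.** *Assume DS.*

1. *Every $\mathbb Q$-selective space is $C$-selective.*
2. *Every countably tight $L$-selective space is strongly $C$-selective. In particular, every strongly $L$-selective space is strongly $C$-selective.*

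**Theorem C.** *If $2^{\aleph_0}<2^{\aleph_1}$, there is a countable regular space that is strongly $\mathbb Q$-selective but not $C$-selective.*

So Question 7.2 is independent of ZFC, and both parts of Question 7.3 have a negative answer for strongly $L$-selective spaces. Without countable tightness the situation is different.

**Theorem D.**

1. *If $\mathfrak d<\aleph_\omega$, there is a CFC $L$-selective space that is not $\mathbb Q$-selective.*
2. *If there is a supercompact cardinal, then in some forcing extension every CFC $L$-selective space is $\mathbb Q$-selective.*

The space in D(1) is $T_1$, as [FGS] requires, but not Hausdorff. It exists in the Dow–Steprāns model, so B(2) does not yield even $\mathbb Q$-selectivity if countable tightness is dropped.

I do not completely settle Question 7.3 without the word "strongly". However, for $L$-selective spaces that are not $\mathbb Q$-selective, ZFC cannot prove that a non-CFC example exists (Lemma 4.1). If a supercompact cardinal is consistent, it cannot prove that a CFC example exists either.

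## 2. Preliminaries

"Almost all" means all but finitely many, and $\subseteq^*$, $\le^*$, $<^*$ have the corresponding meanings.

A countable indexed family $(A_i)$ of sets *converges to $p$* if every neighbourhood of $p$ meets $A_i$ for almost all $i$. Thus $X$ is $L$-selective exactly when, for each family of nonempty closed sets converging to a point $p$, there are $x_i\in A_i$ converging to $p$.

We use two facts from [FGS].

- Strongly $L$-selective spaces are Fréchet, hence countably tight. For $p\in\overline A$, consider $n\mapsto A$, $\omega\mapsto\{p\}$.
- A $\mathbb Q$-selective space $X$ is $Y$-selective for every countable metrizable $Y$. Indeed, a nonempty such $Y$ is closed in $Y\times\mathbb Q\cong\mathbb Q$, and an l.s.c. map extends by taking the value $X$ off $Y$.

The next lemma isolates the closing-off argument of [FGS].

**Lemma 2.1.** *Let $X$ be CFC, let $Y$ be countable and regular, and let $\varphi$ map $Y$ to nonempty subsets of $X$. Suppose that whenever $p\in\varphi(y)$, there is a countable $D(y,p)\subseteq X$ such that, for every neighbourhood $U$ of $p$, the point $y$ is interior to*
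$$\{z\in Y:\varphi(z)\cap D(y,p)\cap U\ne\emptyset\}.$$
*Then $\varphi$ has a continuous selection.*

*Proof.* In $\omega$ steps, build a countable $E\subseteq X$ that meets every $\varphi(y)$ and contains $D(y,p)$ whenever $p\in E\cap\varphi(y)$. Then $y\mapsto\varphi(y)\cap E$ is l.s.c. into the first countable space $E$. Apply Michael's theorem. ∎

An array $(L_{mn})_{m,n\in\omega}$ of sets is a *fan at $p$* if for every neighbourhood $U$ of $p$ there is $m_0$ such that $U$ meets $L_{mn}$ for all $m\ge m_0$ and all $n$. A set $D$ *supports* the fan if $(L_{mn}\cap D)$ is also a fan at $p$.

**Lemma 2.2.** *If $X$ is CFC and every fan of nonempty closed sets has a countable support, then $X$ is $\mathbb Q$-selective.*

*Proof.* Let $\varphi$ be l.s.c. and closed-valued on $\mathbb Q$, and let $p\in\varphi(y)$. Enumerate the ball of radius $2^{-m}$ about $y$ as $\{z_{mn}:n\in\omega\}$. Then $(\varphi(z_{mn}))$ is a fan at $p$. A countable support serves as $D(y,p)$ in Lemma 2.1. ∎

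**Test spaces.** Let $\mathcal B$ be a countable family of nonempty closed sets not containing $p$. Put $Y(\mathcal B)=\mathcal B\cup\{*\}$. The members of $\mathcal B$ are isolated, and the basic neighbourhoods of $*$ are
$$\{*\}\cup\{A\in\mathcal B:A\cap U\ne\emptyset\},\qquad U\text{ a neighbourhood of }p.$$
Taking $U=X\setminus A$ shows that $Y(\mathcal B)$ is $T_1$. It has at most one non-isolated point, so it is regular. The *canonical map* $A\mapsto A$, $*\mapsto\{p\}$ is closed-valued and l.s.c.

## 3. The characterization

*Proof of Theorem A.* If $\mathcal A$ is countable, we may assume that every $S$ in an $\mathcal A$-base is countable: keep one point from each nonempty $A\cap S$.

**(a)⇒(b)** is immediate.

**(b)⇒(c).** Fix $p$ and $\mathcal A$. Let $\mathcal B$ consist of all nonempty sets that are finite unions of members of $\mathcal A$ not containing $p$. If some neighbourhood $V$ of $p$ misses $\bigcup\mathcal B$, the single pair $(V,\{p\})$ is an $\mathcal A$-base.

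Otherwise $*$ is not isolated in $Y(\mathcal B)$, and the canonical map has a continuous selection $s$. For every neighbourhood $U$ of $p$, continuity gives a neighbourhood $U'$ of $p$ such that
$$A\in\mathcal B,\ A\cap U'\ne\emptyset\quad\Longrightarrow\quad s(A)\in U. \tag{1}$$
For $B\in\mathcal B$ put
$$V_B=(X\setminus B)',\qquad S_B=\{p\}\cup\{s(A\cup B):A\in\mathcal B\}.$$

Suppose $A\in\mathcal A$ meets $V_B$. If $p\in A$, then $A$ meets $S_B$. If $p\notin A$, then $A\in\mathcal B$, and (1) gives $s(A\cup B)\notin B$. Hence $s(A\cup B)\in A\cap S_B$.

Given a neighbourhood $U$ of $p$, choose $B\in\mathcal B$ meeting $U'$. Every $A\cup B$ then meets $U'$, so $S_B\subseteq U$ by (1). Thus the pairs $(V_B,S_B)$ form a countable $\mathcal A$-base.

(This use of unions is related to the treatment of point-maximal hyperspace selections in [GGNST].)

**(c) implies CFC.** Let $D$ be countable, let $p\in D$, and let $\mathcal A$ consist of the singletons of $D$. Each pair of an $\mathcal A$-base satisfies $V\cap D\subseteq S$. So the sets $V\cap D$ form a local base at $p$ in $D$.

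**(c)⇒(a) and (c′)⇒(a′).** In both cases $X$ is CFC. Let $\varphi$ be an l.s.c. map of the relevant kind on a countable regular $Y$, and put $\mathcal A=\{\varphi(z):z\in Y\}$. For $p\in\varphi(y)$, let $D(y,p)$ be the union of the countable sets $S$ in a countable $\mathcal A$-base at $p$.

Given a neighbourhood $U$ of $p$, choose a pair $(V,S)$ with $S\subseteq U$. For every $z$ in the neighbourhood $\varphi^{-1}(V)$ of $y$, the set $\varphi(z)$ meets $S\subseteq D(y,p)\cap U$. So Lemma 2.1 applies.

**(a′)⇒(b′)** follows from the first fact in Section 2.

**(b′)⇒(c′).** Fix $p$ and $\mathcal A$. By (c), there is a countable $\{\overline A:A\in\mathcal A\}$-base $\mathcal P$ at $p$ with all $S$ countable. By countable tightness, there is a countable $D\ni p$ such that
$$S\cap\overline A\subseteq\overline{A\cap D}\qquad\text{for all }(V,S)\in\mathcal P,\ A\in\mathcal A.$$
Since $X$ is CFC, there are neighbourhoods $O_j$ of $p$, $j\in\omega$, whose traces form a local base in $D$. Choose $(V_j,S_j)\in\mathcal P$ with $S_j\subseteq O_j$.

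If $A\in\mathcal A$ meets $V_j$, then $\overline A$ meets $S_j$. So $O_j$ meets $\overline{A\cap D}$, and therefore meets $A\cap D$. Hence the pairs $(V_j,O_j\cap D)$ form an $\mathcal A$-base. ∎

Recall that $Z$ is a *$W$-space* if for each $q\in Z$ there is a map $\sigma$ from $Z^{<\omega}$ to the neighbourhoods of $q$ such that $z_i\to q$ whenever $z_i\in\sigma(z_0,\dots,z_{i-1})$ for all $i$. The theorem of [FGS] is the case of the next result in which $X$ is a point.

**Corollary 3.1.** *If $X$ is strongly $C$-selective and $Z$ is a $W$-space, then $X\times Z$ is strongly $C$-selective.*

*Proof.* Fix $(p,q)$, a countable family $\mathcal A$ of subsets of $X\times Z$, and a map $\sigma$ for $q$. For $t\in Z^{<\omega}$ put
$$\mathcal A_t=\{\pi_X(A\cap(X\times\sigma(t))):A\in\mathcal A\},$$
and let $\mathcal P_t$ be a countable $\mathcal A_t$-base at $p$. By closing off, choose a countable $E\subseteq Z$ such that, whenever $t\in E^{<\omega}$ and $(V,S)\in\mathcal P_t$, each $A\in\mathcal A$ meeting $S\times\sigma(t)$ also meets $S\times(\sigma(t)\cap E)$. The countably many pairs
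$$\big(V\times\sigma(t),\ S\times(\sigma(t)\cap E)\big),\qquad t\in E^{<\omega},\ (V,S)\in\mathcal P_t,$$
satisfy the first condition for an $\mathcal A$-base.

Every neighbourhood $O$ of $q$ contains $\sigma(t)\cap E$ for some $t\in E^{<\omega}$. Otherwise some sequence in $E\setminus O$ would follow $\sigma$. This gives the second condition. ∎

**Corollary 3.2.** *If $K$ is a Tychonoff Lindelöf space whose $G_\delta$-sets are open, then $C_p(K)$ is strongly $C$-selective.*

*Proof.* Each $K^n$ is again Lindelöf with open $G_\delta$-sets [No]. By homogeneity it suffices to check (c′) at $0$. The sets
$$V(z)=\{f:|f(z_i)|<1/n\text{ for all }i<n\},\qquad z\in K^n,\ n\ge1,$$
form a local base there. Choose a countable $S(z)\subseteq V(z)$ meeting each member of $\mathcal A$ that meets $V(z)$.

The set $O(z)=\{w\in K^n:S(z)\subseteq V(w)\}$ contains $z$ and is $G_\delta$, hence open. For each $n$, countably many sets $O(z)$ cover $K^n$. The corresponding pairs $(V(z),S(z))$ form an $\mathcal A$-base. ∎

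## 4. Proof of Theorem B

The first lemma adapts to test spaces the arguments that [FGS] uses for points.

**Lemma 4.1.** *If $X$ is $L$-selective, every test space $Y(\mathcal B)$ is Fréchet and $\alpha_1$. Hence, under DS, every $Y(\mathcal B)$ is metrizable and $X$ is CFC.*

*Proof.* Suppose $*$ is in the closure of $\{B_i:i\in\omega\}\subseteq\mathcal B$. The sets $B_0\cup\dots\cup B_j$ converge to $p$. So there are indices $i(j)$ and points $x_j\in B_{i(j)}$ with $x_j\to p$. Then $B_{i(j)}\to *$. Thus $Y(\mathcal B)$ is Fréchet.

Now suppose that for each $i$ the sequence $(B_{ij})_j$ in $\mathcal B$ converges to $*$. The family $(B_{0i}\cup B_{ij})_{(i,j)\in\omega^2}$ converges to $p$. Choose $x_{ij}\in B_{0i}\cup B_{ij}$ converging to $p$. For fixed $i$, the closed set $B_{0i}$ misses $p$, so $x_{ij}\in B_{ij}$ for almost all $j$. The set $\{B_{ij}:x_{ij}\in B_{ij}\}$ converges to $*$ and witnesses $\alpha_1$.

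Under DS, $Y(\mathcal B)$ is countable, regular and first countable, so it is metrizable. Taking $\mathcal B$ to consist of singletons gives CFC. ∎

The next lemma goes back to constructions of Nyikos [Ny]. We include a proof.

**Lemma 4.2.** *DS implies $\mathfrak b=\omega_1<\mathfrak d$.*

*Proof.* Suppose $\mathfrak b>\omega_1$ or $\mathfrak d=\omega_1$. Choose a $<^*$-increasing sequence $(f_\alpha)_{\alpha<\omega_1}$ in $\omega^\omega$, dominating in the second case. Let $\mathcal I$ be the ideal on $\omega^2$ generated by the columns $\{m\}\times\omega$ and the graphs of the $f_\alpha$. Topologize $\omega^2\cup\{\infty\}$ so that the points of $\omega^2$ are isolated and the neighbourhoods of $\infty$ are the complements of members of $\mathcal I$.

Each member of $\mathcal I$ contains only finitely many of the graphs, so the space is not first countable.

Call $E\subseteq\omega^2$ *small* if it has infinite intersection with only countably many of the graphs. For small $E$, the subspace $E\cup\{\infty\}$ is first countable. Each set $G_\delta=\{(m,n):n\le f_\delta(m)\}$ is small.

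If $E$ is not small, choose $\delta$ such that $E$ has infinite intersection with infinitely many graphs $f_\alpha$, $\alpha<\delta$. Then $E\cap G_\delta$ is small and not in $\mathcal I$. It follows that the space is Fréchet.

Let $T_i\subseteq\omega^2$, $i\in\omega$, be infinite sets converging to $\infty$. If $(f_\alpha)$ is dominating, one $G_\delta$ almost contains every $T_i$, because $T_i$ is finite on each column. We can then amalgamate the $T_i$ in the first countable space $G_\delta\cup\{\infty\}$.

If $\mathfrak b>\omega_1$, enumerate $T_i=\{t_{ij}:j\in\omega\}$ injectively. For each of the $\omega_1$ generators $G$ of $\mathcal I$, choose $h_G\in\omega^\omega$ with $t_{ij}\notin G$ for $j\ge h_G(i)$. If $h\ge^*h_G$ for all $G$, then $\{t_{ij}:j\ge h(i)\}$ converges to $\infty$.

In both cases the space is $\alpha_1$, contradicting DS. ∎

**Lemma 4.3.** *Assume $\mathfrak b=\omega_1<\mathfrak d$. In a countably tight $L$-selective space, every fan of nonempty closed sets has a countable support.*

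*Proof.* For a partial function $h$ from $\omega$ to $\omega$ with infinite domain, put $h^+(k)=h(\min(\operatorname{dom}h\setminus k))$. For $g\in\omega^\omega$, put $\Gamma_g=\{(m,n):n\le g(m)\}$. If $g$ is nondecreasing, then
$$g\not\le^*h^+\quad\Longrightarrow\quad (m,h(m))\in\Gamma_g\text{ for infinitely many }m\in\operatorname{dom}h. \tag{2}$$
Also, the restriction of any fan at $p$ to $\Gamma_g$ is a family converging to $p$.

Let $(L_{mn})$ be a fan of nonempty closed sets at $p$. Fix an unbounded family $\{g_\alpha:\alpha<\omega_1\}$ of nondecreasing functions. For each $\alpha$, choose points $x^\alpha_{mn}\in L_{mn}$, for $(m,n)\in\Gamma_{g_\alpha}$, converging to $p$. Take an increasing chain $(D_\alpha)_{\alpha<\omega_1}$ of countable sets such that $D_\alpha$ contains all the $x^\alpha_{mn}$ and meets every $L_{mn}$. Put $E=\bigcup_\alpha D_\alpha$.

The set $E$ supports the fan. Otherwise there are a neighbourhood $U$ of $p$ and an infinite partial function $h$ with $U\cap E\cap L_{m,h(m)}=\emptyset$ for all $m\in\operatorname{dom}h$. Choose $\alpha$ with $g_\alpha\not\le^*h^+$. By (2), $x^\alpha_{mn}\notin U$ for infinitely many $(m,n)\in\Gamma_{g_\alpha}$, a contradiction.

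Suppose no $D_\alpha$ supports the fan. For each $\alpha$, choose a neighbourhood $U_\alpha$ of $p$ and an infinite partial function $h_\alpha$ such that
$$U_\alpha\cap D_\alpha\cap L_{m,h_\alpha(m)}=\emptyset\qquad(m\in\operatorname{dom}h_\alpha). \tag{3}$$
Since $\mathfrak d>\omega_1$, there is a nondecreasing $g$ with $g\not\le^*h_\alpha^+$ for every $\alpha$.

The sets $\overline{L_{mn}\cap E}$ form a fan of nonempty closed sets at $p$. So there are points $x_{mn}\in\overline{L_{mn}\cap E}$, for $(m,n)\in\Gamma_g$, converging to $p$. By countable tightness, a single $\alpha$ satisfies $x_{mn}\in\overline{L_{mn}\cap D_\alpha}$ for all $(m,n)\in\Gamma_g$. As $U_\alpha$ is open, (2) and (3) give $x_{mn}\notin U_\alpha$ for infinitely many $(m,n)\in\Gamma_g$. This contradicts convergence. ∎

*Proof of Theorem B.* (1) A $\mathbb Q$-selective space is $L$-selective. By Lemma 4.1 all its test spaces are metrizable, so their canonical maps have continuous selections. This is all that the proof of (b)⇒(c) in Theorem A used. Hence the space is $C$-selective.

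(2) A countably tight $L$-selective space is CFC by Lemma 4.1. It is $\mathbb Q$-selective by Lemmas 4.2, 4.3 and 2.2. It is then $C$-selective by (1), and strongly $C$-selective by Theorem A. ∎

## 5. Proof of Theorem C

We use spaces built from gaps, as in [CS], together with a counting argument of the kind familiar from the weak diamond.

For $s\in2^{<\omega_1}$, we construct partitions $\omega=A_s\sqcup B_s\sqcup R_s$ with $R_s$ infinite, such that $A_s\subseteq^*A_t$ and $B_s\subseteq^*B_t$ whenever $s\subseteq t$. Start with $R_\emptyset=\omega$.

At a successor step, split $R_s$ into three infinite sets $P$, $R_{s0}$, $R_{s1}$, and put
$$A_{s0}=A_s\cup P,\quad B_{s0}=B_s\cup R_{s1},\qquad A_{s1}=A_s\cup P\cup R_{s0},\quad B_{s1}=B_s.$$
Note that
$$B_{s0}=\omega\setminus A_{s1}. \tag{4}$$

At a limit step, let $R_s$ be an infinite pseudo-intersection of the sets $R_t$, $t\subsetneq s$. Any $A_t$ and $B_u$ with $t,u\subsetneq s$ have finite intersection, and there are only countably many of them. So some set $H$ almost contains each $A_t$ and is almost disjoint from each $B_u$. Put $A_s=H\setminus R_s$ and $B_s=\omega\setminus(H\cup R_s)$.

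For $\eta\in2^{\omega_1}$, let $X_\eta=\omega\cup\{\infty\}$. The points of $\omega$ are isolated. The neighbourhoods of $\infty$ are the complements of those subsets of $\omega$ that are almost contained in some $A_{\eta|\alpha}$. These sets $A_{\eta|\alpha}$ form a strictly increasing $\omega_1$-chain modulo finite sets, so $X_\eta$ is not first countable. By Theorem A, it is not $C$-selective.

Put
$$W_\eta(\alpha,k)=\{\infty\}\cup(B_{\eta|\alpha}\setminus k).$$
Call $(\varphi,y)$ *bad for $\eta$* if $\varphi$ is an l.s.c. map from $\mathbb Q$ to nonempty subsets of $X_\eta$, $\infty\in\varphi(y)$, and for every $\alpha<\omega_1$ there is $k$ such that $y$ is not interior to $\varphi^{-1}(W_\eta(\alpha,k))$.

**A pair is bad for at most one $\eta$.** Suppose $s0\subseteq\eta$, $s1\subseteq\eta'$, and $(\varphi,y)$ is bad for $\eta'$. Let $\alpha$ be the length of $s0$. By (4), every $W_\eta(\alpha,k)$ is a neighbourhood of $\infty$ in $X_{\eta'}$. Its preimage under $\varphi$ is therefore a neighbourhood of $y$. So the pair is not bad for $\eta$.

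There are only $2^{\aleph_0}<2^{\aleph_1}$ possible pairs. Hence some $\eta$ has no bad pair.

**This $X_\eta$ is strongly $\mathbb Q$-selective.** Let $\varphi$ be l.s.c. For each $y$ with $\infty\in\varphi(y)$, choose $\alpha_y$ such that $y$ is interior to $\varphi^{-1}(W_\eta(\alpha_y,k))$ for all $k$. Take $\alpha<\omega_1$ above all the $\alpha_y$. For each such $y$, every $W_\eta(\alpha,k)$ contains some $W_\eta(\alpha_y,k')$.

Let $\tau$ be the first countable topology on $\omega\cup\{\infty\}$ in which the points of $\omega$ are isolated and the sets $W_\eta(\alpha,k)$ form a base at $\infty$. By the choice of $\alpha$, the map $\varphi$ is l.s.c. for $\tau$. Michael's theorem gives a $\tau$-continuous selection. Since $B_{\eta|\alpha}$ is almost disjoint from every $A_{\eta|\beta}$, the topology $\tau$ refines that of $X_\eta$. So the selection is continuous into $X_\eta$. ∎

## 6. Proof of Theorem D

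### Part (1)

We use the following theorem of Koszmider [K]; see also [CD].

> If $|S|<\aleph_\omega$, there are finite-to-one maps $e_C:C\to\omega$, one for each countable $C\subseteq S$, such that any two differ at only finitely many points of their common domain.

Take $|S|=\mathfrak d$ and functions $g_s\in\omega^\omega$, $s\in S$, such that every $g\in\omega^\omega$ satisfies $g\le g_s$ everywhere for uncountably many $s$. Define
$$N=\{(m,n,s):n\le g_s(m)\},\qquad L_{mn}=N\cap(\{m\}\times\{n\}\times S).$$
For countable $C\subseteq S$, define
$$N_C=N\cap(\omega^2\times C),\qquad T_C=\{(m,n,s)\in N_C:e_C(s)\le m\}.$$
Call the uncountable sets $L_{mn}$ *fibres*, and call $\bigcup_nL_{mn}$ *row $m$*. Each $T_C$ is finite on each row. Also $(N_C\setminus T_C)\cap T_{C'}$ is finite, since its elements satisfy $e_{C'}(s)\le m<e_C(s)$ and $n\le g_s(m)$.

Let $X=N\cup\{\infty\}$. Declare $F\subseteq X$ closed if both of the following hold:

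- each $F\cap L_{mn}$ is countable or equals $L_{mn}$;
- either $\infty\in F$, or $F\cap T_C$ is finite for every $C$.

This defines a $T_1$ topology in which fibres, rows and the sets $N_C\setminus T_C$ are closed. Moreover:

(5) *A closed set missing $\infty$ contains whole fibres in only finitely many rows.*

Indeed, suppose it contains $L_{m,n_m}$ for infinitely many $m$. Choose $s$ with $g_s(m)\ge n_m$ for these $m$. Then the set has infinite intersection with $T_{\{s\}}$, a contradiction.

**$X$ is CFC.** In the subspace $N_C\cup\{\infty\}$, the points of $N_C$ are isolated. The cofinite subsets of $T_C$, with $\infty$ added, form a base at $\infty$.

**$X$ is not $\mathbb Q$-selective.** Let $M=\omega^2\cup\{*\}$ be the metric fan: the points of $\omega^2$ are isolated, and the basic neighbourhoods of $*$ are $\{*\}\cup\{(m,n):m\ge k\}$. By (5), the map $(m,n)\mapsto L_{mn}$, $*\mapsto\{\infty\}$ is l.s.c.

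Any selection $f$ maps $\omega^2$ into some $N_C$. Since $T_C$ is finite on rows, for each $m$ there is $n$ with $f(m,n)$ in the closed set $N_C\setminus T_C$. So $f$ is discontinuous at $*$.

**$X$ is $L$-selective.** Let nonempty closed sets $F_i$, $i\in\omega$, converge to $p$. Choose a countable $C$ such that $N_C$ contains every countable set of the form $F_i\cap L_{mn}$.

If $p\in L_{mn}$, then $\{p\}\cup(L_{mn}\setminus N_C)$ is open, and every $F_i$ that meets it contains $p$. So there is an eventually constant selection.

Let $p=\infty$. We select $\infty$ whenever possible, so we may assume that no $F_i$ contains it. Let $a_i$ be the last row in which $F_i$ meets $T_C$. Let $m_i$ be the last row in which $F_i$ contains a whole fibre. In each case use $-1$ if there is no such row.

If $a_i,m_i\le k$, then $F_i$ lies in the union of $N_C\setminus T_C$ and rows $0,\dots,k$. This union is closed and misses $\infty$. Hence $\max(a_i,m_i)\to\infty$.

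If $a_i\ge\max(m_i,0)$, choose $x_i\in F_i\cap T_C$ in row $a_i$. For the indices with $m_i>a_i$, choose $n_i$ with $L_{m_i,n_i}\subseteq F_i$. On these indices $i\mapsto m_i$ is finite-to-one, so a single $s$ satisfies $g_s(m_i)\ge n_i$ for all of them. Put $x_i=(m_i,n_i,s)$. Choose the finitely many remaining $x_i\in F_i$ arbitrarily.

The rows of the $x_i$ tend to infinity, and almost all $x_i$ lie in $T_C\cup T_{\{s\}}$. Thus $x_i\to\infty$. ∎

### Part (2)

We collapse a cardinal below the supercompact, in the manner of Hajnal, Juhász and Shelah [HJS], and then add Cohen reals. For comparison, Clontz and Dow [CD] show that Koszmider's statement can fail at $\aleph_\omega$.

In the ground model $V$, let $\kappa$ be supercompact, let $\lambda>\kappa$ be a strong limit cardinal of cofinality $\omega$, and let $\Lambda$ be the set of all functions $\omega\to\lambda$. Then $|\Lambda|\ge\lambda^+$. The symbol $\Lambda$ always denotes this ground-model set.

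**Step 1.** *In $V$ there is a cardinal $\mu$, with $\mathfrak c\le\mu<\kappa$, such that for every colouring of $\Lambda$ with $2^\mu$ colours there are $C\subseteq\lambda$ of size $\mu$ and a monochromatic $Z\subseteq C^\omega$ of size $\mu^+$.*

Otherwise, choose a counterexample for each such $\mu$. The product of these colourings has at most $2^\kappa<\lambda$ colours. So some $T\subseteq\Lambda$ of size $\lambda^+$ is monochromatic for all of them.

Let $j:V\to M$ witness that $\kappa$ is $\lambda^+$-supercompact. In $M$, the set $j''\lambda$ has size $\lambda<j(\kappa)$. Also $j(T)\cap(j''\lambda)^\omega$ contains $j''T$, which has size $\lambda^+$. By elementarity, there are $\mu$ with $\mathfrak c\le\mu<\kappa$ and $C\subseteq\lambda$ of size $\mu$ such that $|T\cap C^\omega|\ge\mu^+$. This is a contradiction.

Let $V_1$ be an extension of $V$ by $\operatorname{Col}(\omega,\mu)$. This poset has size $\mu$, and $\omega_1^{V_1}=(\mu^+)^V$.

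**Step 2.** *In $V_1$, for every $d:\Lambda\to\omega^\omega$ there are a countable $C\subseteq\lambda$ and an uncountable $Z\subseteq\Lambda\cap C^\omega$ such that $d$ is constant on $Z$ and:*

(6) *for each uncountable $Z'\subseteq Z$, the set $\{x(k):x\in Z'\}$ is infinite for infinitely many $k$.*

In $V$, colour $x\in\Lambda$ by a nice name for $\dot d(x)$. There are at most $2^\mu$ such names. Take $C$ and $Z$ from Step 1.

An uncountable $Z'\subseteq Z$ in $V_1$ is a countable union of ground-model sets, one for each condition in the generic filter. So it contains some $Z''\in V$ of size $\mu^+$. If $\{x(k):x\in Z''\}$ were finite for all $k\ge k_0$, then in $V$ we would have $|Z''|\le\mu^{k_0}\cdot\mathfrak c\le\mu$. This proves (6).

Let $V_2$ be an extension of $V_1$ by the poset of finite partial functions from $\lambda\times\omega$ to $\omega$. Let $g_\alpha\in\omega^\omega$, $\alpha<\lambda$, be the Cohen reals it adds.

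**Step 3.** *In $V_2$, let $H\subseteq\omega^\lambda$. Suppose that for every $x\in\Lambda$ there is $b_x\in\omega^\omega$ with $h\circ x\le^*b_x$ for all $h\in H$. Then there is a countable $C\subseteq\lambda$ such that, for every $h\in H$,*
$$\exists\ell\ \forall m\ge\ell\ \forall n\ \exists\alpha\in C\quad \big(h(\alpha)\le m\text{ and }g_\alpha(m)=n\big). \tag{7}$$

Work in $V_1$, below any condition forcing the hypothesis for names $\dot H$ and $\dot b_x$. By the countable chain condition, we may take $\dot b_x$ to be a name for an element of $\omega^\omega$ in the countable subposet $\mathbb P_x$ of conditions with domain in $E_x\times\omega$, for some countable $E_x\subseteq\lambda$.

For a condition $r$, let $\|r\|$ be the least integer exceeding $|r|$ and all $m,n$ such that $r(\alpha,m)=n$ for some $\alpha$.

For $r\in\mathbb P_x$ and $k\in\omega$, choose an extension $q(x,r,k)\in\mathbb P_x$ of $r$ deciding $\dot b_x(k)$. Let $d_{x,r}(k)$ bound both the decided value and $\|q(x,r,k)\|$. Choose $d(x)\ge^*d_{x,r}$ for all of the countably many $r\in\mathbb P_x$. Step 2 gives $C$, $Z$, and the constant value $d^*$ of $d$ on $Z$.

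Suppose $r_0$ forces $\dot h\in\dot H$. It suffices to find an extension of $r_0$ forcing (7). For $x\in Z$, choose an extension $r_x$ of $r_0$ and an integer $k_x\ge\|r_x\|$ such that, for all $k\ge k_x$,
$$r_x\Vdash\dot h(x(k))\le\dot b_x(k)\qquad\text{and}\qquad d_{x,\bar r_x}(k)\le d^*(k).$$
Here $\bar r_x$ is the restriction of $r_x$ to $E_x\times\omega$.

Uncountably many $x\in Z$ have the same $k_x=k_*$. By (6), there are $k\ge k_*$ and such elements $x_i$, $i\in\omega$, for which the ordinals $\alpha_i=x_i(k)\in C$ are distinct. Put
$$\ell=k_*+d^*(k),\qquad q_i=r_{x_i}\cup q(x_i,\bar r_{x_i},k).$$
Each $q_i$ is a condition extending $r_0$, satisfies $\|q_i\|\le\ell$, and forces $\dot h(\alpha_i)\le\ell$.

The sizes and values of the $q_i$ are bounded. Passing to a subsequence, we may therefore assume that their domains form a $\Delta$-system and that they have the same restriction $q$ to its root. Then $q$ extends $r_0$.

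Let $q'$ extend $q$, let $m\ge\ell$, and let $n\in\omega$. For large $i$, the conditions $q'$ and $q_i$ are compatible and neither is defined at $(\alpha_i,m)$. So $q'\cup q_i$ has an extension forcing $g_{\alpha_i}(m)=n$. By density, $q$ forces (7).

**Step 4.** In $V_2$, let $X$ be CFC and $L$-selective. Let $(L_{mn})$ be a fan of nonempty closed sets at $p$. For each $\alpha<\lambda$, choose points $s_\alpha(m)\in L_{m,g_\alpha(m)}$ converging to $p$. For a neighbourhood $U$ of $p$, put
$$h_U(\alpha)=\min\{m:s_\alpha(m')\in U\text{ for all }m'\ge m\}.$$

Fix $x\in\Lambda$. The subspace $\{p\}\cup\{s_{x(k)}(m):k,m\in\omega\}$ is first countable. So there are neighbourhoods $U_i$ of $p$, $i\in\omega$, such that every $h_U\circ x$ is pointwise at most some $h_{U_i}\circ x$. Any $b_x$ eventually dominating all the $h_{U_i}\circ x$ satisfies the hypothesis of Step 3 for the family $H$ of all $h_U$.

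Take $C$ from Step 3. By (7), the countable set $\{s_\alpha(m):\alpha\in C,\ m\in\omega\}$ supports the fan. By Lemma 2.2, $X$ is $\mathbb Q$-selective. ∎
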